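\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Jc}{\mathcal J}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Comparison of Fractional Perimeters in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balls are conjectured to have the least $t$-perimeter among the subsets of $\R^n$ of given $s$-perimeter, $0<s<t<1$. We prove this up to a factor $1+O(1/n)$ for all sets and, for large $n$, exactly for all sets whose isoperimetric deficit exceeds $(\log n)^C/n$. Both results rest on a Hardy inequality for an anisotropic fractional perimeter.
\end{abstract}

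\maketitle

\section{Introduction}

Fractional perimeters of different orders weigh the boundary of a set at different scales. At given volume, each of them is least for a ball. When two of them compete, as they do in models with short-range attraction and long-range repulsion, symmetrization lowers both, and it is no longer clear that the ball is the best shape. In this paper we study this competition when the dimension is large.

For $0<s<1$, the $s$-perimeter \cite{CRS} of a measurable set $E\subset\R^n$, $0<|E|<\infty$, and the corresponding deficit are
\[
P_s(E):=\int_E\int_{\R^n\setminus E}\frac{dx\,dy}{|x-y|^{n+s}},
\qquad
\delta_s(E):=\frac{P_s(E)}{P_s(E^*)}-1,
\]
where $E^*$ is a ball with the volume of $E$. Deficits are invariant under dilations, and the fractional isoperimetric inequality \cite{AL,FS} states that $\delta_s(E)\ge0$.

Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} considered, for $s<t$, the ratio $P_t(E)^{1/(n-t)}/P_s(E)^{1/(n-s)}$, and proved that it has minimizers. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM} showed that the ball is a minimizer among nearly spherical sets. The conjecture that it is a global minimizer, that is,
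\begin{equation}\label{conj}
\big(1+\delta_s(E)\big)^{1/(n-s)}\le\big(1+\delta_t(E)\big)^{1/(n-t)},\qquad 0<s<t<1,
\end{equation}
is recorded as open by Frank and Ivanisvili \cite{FI}. The limit case in which $P_t$ is replaced by the classical perimeter is a problem of Maz'ya. It was solved for $n=2$ in \cite{FI,LYYYZ}, and for every $n$ by Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite{Fetal}; see also \cite{FLZ}, which first treated $n=3$. The proof in \cite{Fetal} differentiates the end points of the linear sections of a set with respect to the position of the line. For $t<1$, these derivatives are not controlled by $P_t$.

From \cite{Fetal} we take the idea of fixing an axis, of measuring the lower-order perimeter only along that axis, and of averaging over all axes at the end. After collecting some preliminary facts in Section 2, we introduce in Section 3 an axial $t$-perimeter whose kernel is reflection positive. This reduces the problem for a fixed axis to sets of revolution. In Section 4 we prove a Hardy inequality for such sets, by comparing the jumps of a characteristic function along the sides and the diagonals of isosceles trapezoids. In Section 5 we return to the isotropic perimeters.

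Our results are as follows. There is an \emph{absolute} constant $C$ such that, for $n\ge4$ and all sets $E$,
\[
1+\delta_s(E)\le\Big(1+\frac Cn\Big)^{\lceil\log_2(t/s)\rceil}\big(1+\delta_t(E)\big)
\]
(Theorem \ref{main}). Moreover, for fixed $s<t$ and large $n$, inequality \eqref{conj} holds, in the stronger form $\delta_s(E)<\delta_t(E)$, as soon as
\[
\delta_t(E)>(\log n)^{C(s,t)}/n
\]
(Theorem \ref{exact}). No regularity, convexity or connectedness is assumed. We do not prove the conjecture in full: for sets of smaller deficit we obtain \eqref{conj} only up to a factor $1+O(n^{-2})$.

\section{Fractional perimeters and translations}

Throughout, $n\ge4$, $0<s<t<1$, $\gamma:=t-s$, and $B$ is the unit ball of $\R^n$. The letter $C$ stands for absolute constants unless a dependence is indicated.

For $v$ an integrable function on a Euclidean space, set
\[
g_v(x):=\tfrac12\|v(\cdot+x)-v\|_{L^1}.
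\]
This function is continuous, even and subadditive. We write $g_E$ when $v=\chi_E$, so that
\[
g_E(x)=|\{p\in E\mid p+x\notin E\}|,\qquad P_s(E)=\int_{\R^n}g_E(x)|x|^{-n-s}dx .
\]
Averaging $g_E(x)\le g_E(y)+g_E(x-y)$ over $|y|<|x|$ gives
\begin{equation}\label{holder}
g_E(x)\le C(n)\,|x|^tP_t(E).
\end{equation}
We also have
\begin{equation}\label{cut}
g_{E\cap D}\le g_E\quad\text{for every convex set }D.
\end{equation}
Indeed, by slicing it suffices to treat a half-line $D\subset\R$, and by evenness we may suppose that $D+x\subset D$. Then $p\in E\cap D$ and $p+x\notin E\cap D$ imply $p+x\notin E$.

The perimeters of the ball are known (see \cite{Ga} or \cite[Remark 2.2]{Fetal}):
\begin{equation}\label{ball}
\frac{P_s(B)}{|\Sp^{n-1}|\,|B|}=p_n(s):=\frac{2^{-s}\,\Gamma(\frac{1-s}2)\,\Gamma(\frac{n+2}2)}{\sqrt\pi\,s\,\Gamma(\frac{n+2-s}2)} .
\end{equation}
The next estimate, of a type familiar from \cite{BBM}, keeps our constants independent of the orders.

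\begin{lemma}\label{sub}
If $w:\R\to[0,\infty)$ is continuous, even and subadditive, then
\[
w(h)\le16\,h^t\,t(1-t)\int_0^\infty w(r)r^{-1-t}dr\qquad\text{for all }h>0 .
\]
\end{lemma}

\begin{proof}
Given $\ell>0$, let $N=\lceil h/\ell\rceil$. For $r\in[\ell,2\ell]$ we have $w(h)\le Nw(h/N)\le N\big(w(r)+w(r+h/N)\big)$. Averaging over $r$,
\[
\min\{1,\ell/h\}\,w(h)\le\frac4\ell\int_\ell^{3\ell}w(r)\,dr .
\]
Multiply by $\ell^{-1-t}$ and integrate over $\ell>0$.
\end{proof}

\section{The axial perimeter functional}

We write points of $\R^n$ as $(z,a)\in\R^{n-1}\times\R$ and call $\{z=0\}$ the axis. A set is \emph{of revolution} if it is invariant under the orthogonal transformations of $z$. Consider the kernel
\[
K(z,a):=|a|^{s-1}\,|z|^{\gamma-n+1}\,(|z|^2+a^2)^{-t}.
\]
It is homogeneous of degree $-n-t$, and $K(x)\ge|x|^{-n-t}$. With $X=a^2$,
\begin{equation}\label{Z}
Z:=\int_{\Sp^{n-1}}K=|\Sp^{n-2}|\int_0^1X^{\frac s2-1}(1-X)^{\frac\gamma2-1}dX
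=\frac{2\pi^{\frac{n-1}2}\,\Gamma(\frac s2)\Gamma(\frac\gamma2)}{\Gamma(\frac{n-1}2)\,\Gamma(\frac t2)} .
\end{equation}
The same substitution shows that the probability measure $d\mu=Z^{-1}K\,d\omega$ on the unit vectors $\omega=(\omega',\omega_n)$ satisfies
\begin{equation}\label{moments}
\int\omega_n^2\,d\mu=\frac st,\qquad\int|\omega'|^2d\mu=\frac\gamma t .
\end{equation}

We define the \emph{axial perimeter} $\Ac$ and the functional $\Jc$ by
\[
\Ac(v):=\frac{t(1-t)}Z\int_{\R^n}g_vK\,dx,\qquad
\Jc(v):=s(1-s)\int_0^\infty g_v(0,h)\,\frac{dh}{h^{1+s}} .
\]
The latter is additive over the lines parallel to the axis:
\begin{equation}\label{add}
\Jc(v)=\int_{\R^{n-1}}j_v(z)\,dz,\qquad j_v(z):=s(1-s)\int_0^\infty g_{v(z,\cdot)}(h)\,\frac{dh}{h^{1+s}} .
\end{equation}
Averaging over the orthogonal group restores the isotropic perimeters:
\begin{equation}\label{average}
\int_{O(n)}\Ac(RE)\,dR=\frac{t(1-t)P_t(E)}{|\Sp^{n-1}|},\qquad
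\int_{O(n)}\Jc(RE)\,dR=\frac{s(1-s)P_s(E)}{|\Sp^{n-1}|}.
\end{equation}
We are therefore led to estimate
\begin{equation}\label{Theta}
\Theta:=\sup\Big\{\frac{\Jc(E)}{\Ac(E)}\Big(\frac{|B|}{|E|}\Big)^{\gamma/n}\ \Big|\ 0<|E|<\infty,\ \Ac(E)<\infty\Big\},
\end{equation}
where the quotient is invariant under dilations. We use the bisection argument of Lopes \cite{Lo}, together with the reflection positivity of Riesz kernels (cf.\ \cite{LM,FL}).

\begin{lemma}\label{refl}
Let $\sigma$ be the reflection in a hyperplane parallel to the axis, and let $H^\pm$ be the half-spaces that this hyperplane bounds. Let $|E|$ and $\Ac(E)$ be finite, and put $E^\pm:=(E\cap H^\pm)\cup\sigma(E\cap H^\pm)$. Then
\[
\Jc(E^+)+\Jc(E^-)=2\Jc(E),\qquad \Ac(E^+)+\Ac(E^-)\le2\Ac(E),
\]
and the inequality is strict unless $E=\sigma E$ up to a null set.
\end{lemma}

\begin{proof}
The identity follows from \eqref{add}. Let $f=\chi_E-\chi_{\sigma E}$. Expanding the squares in $\int g_EK=\frac12\iint(\chi_E(x)-\chi_E(y))^2K(x-y)$, we find
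\begin{equation}\label{gain}
2\Ac(E)-\Ac(E^+)-\Ac(E^-)=\frac{2t(1-t)}Z\int_{H^+}\!\int_{H^+}f(x)f(y)K(x-\sigma y)\,dx\,dy .
\end{equation}
The integral converges absolutely, because $\Ac(E\cap H^\pm)<\infty$ by \eqref{cut}.

Now $K$ is a product of negative powers of $a^2$, $|z|^2$ and $|z|^2+a^2$, with exponents adding up to $-(n+t)/2$. By the Dirichlet (or Feynman) integral formula, it is a superposition, with positive weights, of the kernels $(p|z|^2+qa^2)^{-(n+t)/2}$, $p,q>0$. Rescaling $z$ and $a$, we are reduced to proving that the integral in \eqref{gain} is positive when $f\ne0$ and $K$ is replaced by $|x|^{-n-t}$, given that it converges absolutely.

Choose coordinates $x=(x_1,x')$ with $H^+=\{x_1>0\}$. Integrating the Green function of $-\Delta+m^2$ against $m^{1+t}dm$ gives a positive multiple of $|x|^{-n-t}$. Taking the Fourier transform of that Green function in $x'$, we obtain
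\[
|x|^{-n-t}=c(n,t)\iint_{\tau>|\zeta|}e^{-\tau x_1+i\zeta\cdot x'}(\tau^2-|\zeta|^2)^{t/2}d\tau\,d\zeta,\qquad x_1>0 .
\]
Apply this to $f\chi_{\{x_1>\varepsilon\}}$ and let $\varepsilon\to0$. By dominated convergence and Fatou's lemma, our integral is at least
\[
c(n,t)\iint_{\tau>|\zeta|}\Big|\int_{H^+}e^{-\tau x_1+i\zeta\cdot x'}f(x)\,dx\Big|^2(\tau^2-|\zeta|^2)^{t/2}d\tau\,d\zeta .
\]
By uniqueness for the Laplace and Fourier transforms, this vanishes only if $f=0$.
\end{proof}

\begin{proposition}\label{max}
The supremum $\Theta$ is finite, and it is attained by a set of revolution of volume $|B|$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $n,s,t$. Since $P_t\le C\Ac$, inequality \eqref{holder} gives $g_E(x)\le\min\{|E|,C|x|^t\Ac(E)\}$. Hence $\Jc(E)\le C\Ac(E)^{s/t}$ when $|E|=|B|$. For such sets $\Ac(E)$ is bounded away from zero, by the isoperimetric inequality. Thus $0<\Theta<\infty$, and there is a maximizing sequence with $|E_i|=|B|$ and $\Ac(E_i)\to A\in(0,\infty)$.

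If $E_i$ fills at most half of each ball of radius $r$, then $P_t(E_i)\ge|B|^2r^{-t}/2$. This is impossible for a fixed small $r$. After translating the sets and passing to a subsequence, the Kolmogorov--Riesz theorem therefore gives $\chi_{E_i}\to\chi_E$ almost everywhere, with $\theta:=|E|/|B|\in(0,1]$.

Put $F_i=E_i\triangle E$. Then $|F_i|\to(1-\theta)|B|$ and $\Jc(E_i)\le\Jc(E)+\Jc(F_i)$. The Brezis--Lieb lemma \cite{BL} in $L^1$, applied to $\chi_{E_i}(x)-\chi_{E_i}(y)$, gives $\Ac(E_i)\ge\Ac(E)+\Ac(F_i)+o(1)$. Using \eqref{Theta} for $E$ and for $F_i$, we get
\[
A\le\Ac(E)\,\theta^{\gamma/n}+\big(A-\Ac(E)\big)(1-\theta)^{\gamma/n},\qquad0<\Ac(E)\le A .
\]
This forces $\theta=1$. Then $\Jc(F_i)\to0$, and $E$ is a maximizer.

If a hyperplane parallel to the axis bisects the volume of $E$, then $\Jc(E^\pm)\le\Theta\Ac(E^\pm)$, while $\Jc(E)=\Theta\Ac(E)$. By Lemma \ref{refl}, $E$ is symmetric about that hyperplane. After a translation, this applies to the $n-1$ hyperplanes $\{z_i=0\}$, so that $E$ is invariant under $z\mapsto-z$. Consequently every hyperplane containing the axis bisects $E$ and is a hyperplane of symmetry. Up to a null set, $E$ is a set of revolution.
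\end{proof}

\section{A Hardy inequality for the axial perimeter}

The axial perimeter is an average, over the planes parallel to the axis, of the planar functional with kernel
\[
k(b,a):=|a|^{s-1}|b|^{\gamma-1}(a^2+b^2)^{-t}.
\]
We treat this functional first. The constant we find involves the integral
\[
I:=\int_\R|T|^{\gamma-1}|1-T|^{-t}dT
=\sqrt\pi\,\frac{\Gamma(\frac\gamma2)\Gamma(\frac{1-t}2)\Gamma(\frac s2)}{\Gamma(\frac{1-\gamma}2)\Gamma(\frac t2)\Gamma(\frac{1-s}2)},
\]
whose value is given by the composition formula for Riesz potentials \cite[Section 5.10]{LL}.

\begin{proposition}\label{planar}
Let $v=v(x,\xi)\in C^1_c(\R^2)$ be even in $x$, and put $\eta(x,h):=g_{v(x,\cdot)}(h)$. Then
\begin{equation}\label{hardy2}
\iint_{\R^2}g_v(b,a)\,k(b,a)\,db\,da\ \ge\ 2^{1-\gamma}\frac st\,I\int_\R|x|^{-\gamma}\int_0^\infty\eta(x,h)\,\frac{dh}{h^{1+s}}\,dx .
\end{equation}
\end{proposition}

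\begin{proof}
Let $\tau_a$ denote translation by $a$ in the variable $\xi$, let $\|\cdot\|$ be the norm of $L^1(\R)$, and set
\[
c(x,x',a):=\tfrac12\|\tau_av(x,\cdot)-v(x',\cdot)\|+\tfrac12\|\tau_av(x',\cdot)-v(x,\cdot)\| .
\]
The left-hand side of \eqref{hardy2} equals $\frac12\iiint c\,k(x-x',a)\,dx\,dx'da$.

For $a\neq0$ there is exactly one pair of points $(x,\xi)$, $(x',\xi')$ that lie on a circle centered at the origin and satisfy $\xi-\xi'=a$. It is determined by $\xi+\xi'=(x'^2-x^2)/a$. Define
\[
G(x,\xi):=\sgn(\xi)\,\eta(x,2|\xi|),\qquad q(x,x',a):=\sgn(a)\big(G(x,\xi)-G(x',\xi')\big).
\]
The function $G$ is bounded and Lipschitz, and it vanishes for large $|x|$. Since $k\min\{1,|a|+|b|\}$ is integrable, $q\,k(x-x',a)$ is integrable over $\R^3$. We prove that
\begin{equation}\label{cq}
\iiint(c-q)\,k(x-x',a)\,dx\,dx'da\ge0,
\end{equation}
and then we compute the integral of $qk$.

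Both $c$ and $q$ are even in each variable and symmetric in $x,x'$. Fix $x>x'>0$ and put $b=x-x'$, $b'=x+x'$. For \eqref{cq}, it suffices to show that
\begin{equation}\label{pair}
\int_0^\infty\big(c(a)-q(a)\big)\,\kappa(a)\,\frac{da}a\ge0,\qquad\kappa(a):=a\,k(b,a)+a\,k(b',a).
\end{equation}
We group the values of $a$ in pairs $d<m$ with $dm=bb'$. They are the heights of the oblique sides and of the diagonals of one isosceles trapezoid, whose parallel sides have lengths $m-d$ and $m+d$. By the definition of $q$,
\[
q(d)=\eta(x',m+d)-\eta(x,m-d),\qquad q(m)=\eta(x',m+d)+\eta(x,m-d).
\]
Write $\varphi=v(x,\cdot)$ and $\psi=v(x',\cdot)$. The triangle inequality bounds $2\eta(x',m+d)=\|\tau_{m+d}\psi-\psi\|$ by each of the three sums
\begin{gather*}
\|\tau_d\psi-\varphi\|+\|\tau_{m-d}\varphi-\varphi\|+\|\tau_d\varphi-\psi\|,\\
\|\tau_d\psi-\varphi\|+\|\tau_m\varphi-\psi\|,\qquad
\|\tau_m\psi-\varphi\|+\|\tau_d\varphi-\psi\| .
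\end{gather*}
The first bound, and the mean of the other two, say that
\[
c(d)\ge q(d),\qquad c(d)+c(m)\ge q(d)+q(m).
\]
The map $d\mapsto m$ preserves $da/a$. Hence \eqref{pair} follows if $\kappa(d)\ge\kappa(m)$.

To check this, we may assume by homogeneity that $dm=bb'=1$, so that $b<1<m$. Put $U=(mb^2+1/m)^{-t}$, $V=(b^2/m+m)^{-t}$ and $\beta=b^{2+2s}<1$. Then $U\ge V$, because $(m-1/m)(1-b^2)\ge0$. Substituting $d=1/m$ and $b'=1/b$ gives
\begin{align*}
\kappa(d)-\kappa(m)&=b^{\gamma-1}\big[U(m^\gamma-\beta m^{-\gamma})+V(\beta m^\gamma-m^{-\gamma})\big]\\
&\ge b^{\gamma-1}V(1+\beta)(m^\gamma-m^{-\gamma})\ge0 .
\end{align*}
This proves \eqref{cq}.

To compute the integral of $qk$, write $(x,\xi)=\rho(\cos\phi,\sin\phi)$ and $(x',\xi')=\rho(\cos\phi',\sin\phi')$. Then $dx\,dx'da=\rho|a|\,d\rho\,d\phi\,d\phi'$. With $\phi'=\phi-2\nu$, $|\nu|<\pi/2$, we have
\[
a=2\rho\cos(\phi-\nu)\sin\nu,\qquad x-x'=-2\rho\sin(\phi-\nu)\sin\nu .
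\]
Thus $a\,k(x-x',a)=(2\rho)^{-1-t}W(\phi-\nu)S(\nu)$, where
\[
W(\alpha)=\sgn(\cos\alpha)|\cos\alpha|^s|\sin\alpha|^{\gamma-1},\qquad S(\nu)=\sgn(\sin\nu)|\sin\nu|^{-1-t}.
\]
For fixed $\rho$, remove the pairs with $|\nu|<\varepsilon$ and use the antisymmetry of $ak$ in $\phi,\phi'$. This gives
\begin{equation}\label{polar}
\frac12\iiint q\,k=\int_0^\infty2\rho\,(2\rho)^{-1-t}\Big(\lim_{\varepsilon\to0}\int_0^{2\pi}G(\rho\cos\phi,\rho\sin\phi)\,L_\varepsilon(\phi)\,d\phi\Big)d\rho,
\end{equation}
with $L_\varepsilon(\phi)=\int_{\varepsilon<|\nu|<\pi/2}W(\phi-\nu)S(\nu)\,d\nu$.

Let $\vartheta$ be the distance from $\phi$ to $\frac\pi2\mathbb Z$. For $|\nu|<\vartheta/2$ we use the oddness of $S$ and the bound on $W'$, which is $O(\vartheta^{\gamma-2})$ near the zeros of the sine and $O(\vartheta^{s-1})$ near those of the cosine. For $|\nu|>\vartheta/2$ we take absolute values. We obtain, uniformly in $\varepsilon$,
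\[
|L_\varepsilon(\phi)|\le C(s,t)\,|\sin\phi|^{-1-s}|\cos\phi|^{-\gamma}.
\]
Since $G=O(|\xi|)$, the limit in \eqref{polar} may be taken under the inner integral. The substitution $T=\tan(\phi-\nu)$ does not affect the principal value, because $t<1$. With $T_0=\tan\phi$, it yields
\[
\lim_{\varepsilon\to0}L_\varepsilon(\phi)=\frac{\sgn(\cos\phi)}{|\cos\phi|^{1+t}}\ PV\!\!\int_\R|T|^{\gamma-1}\frac{\sgn(T_0-T)}{|T_0-T|^{1+t}}\,dT
=\frac st\,I\,\frac{\sgn(\sin\phi)}{|\sin\phi|^{1+s}|\cos\phi|^{\gamma}} .
\]
The last equality is obtained by differentiating $\int|T|^{\gamma-1}|T_0-T|^{-t}dT=I|T_0|^{-s}$. Therefore
\[
\frac12\iiint q\,k=\frac{2s}t\,I\iint_{\R^2}\eta(x,2|\xi|)\,|2x|^{-\gamma}|2\xi|^{-1-s}dx\,d\xi,
\]
which is the right-hand side of \eqref{hardy2}.
\end{proof}

\begin{theorem}\label{hardy}
Every set of revolution $E\subset\R^n$ of finite measure satisfies
\begin{equation}\label{hardyn}
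\Ac(E)\ge\lambda_n\int_{\R^{n-1}}|z|^{-\gamma}j_E(z)\,dz,\qquad
\lambda_n:=2^{-\gamma}\,\frac{\Gamma(\frac{3-t}2)}{\Gamma(\frac{3-s}2)}\,\frac{\Gamma(\frac{n-1}2)}{\Gamma(\frac{n-1-\gamma}2)} .
\end{equation}
\end{theorem}

\begin{proof}
First let $v\in C_c^1(\R^n)$ be radial in $z$. For $e\in\Sp^{n-2}$ and $y\in e^\perp\subset\R^{n-1}$, the function $v_{e,y}(x,\xi)=v(y+xe,\xi)$ is even in $x$. By polar coordinates in $z$ and Fubini's theorem,
\[
\int_{\R^n}g_vK=\frac12\int_{\Sp^{n-2}}\int_{e^\perp}\iint_{\R^2}g_{v_{e,y}}\,k\,db\,da\,dy\,de .
\]
Apply Proposition \ref{planar}, and use \eqref{Z} together with
\[
\int_{\Sp^{n-2}}|z\cdot e|^{-\gamma}de=\frac{2\pi^{\frac{n-2}2}\,\Gamma(\frac{1-\gamma}2)}{\Gamma(\frac{n-1-\gamma}2)}\,|z|^{-\gamma}.
\]
The result is \eqref{hardyn} for $v$.

Now let $v_i\to\chi_E$ in $L^1$ be obtained by intersecting $E$ with large centered balls and convolving with radial mollifiers. By \eqref{cut} and convexity, $g_{v_i}\le g_E$. Along a subsequence, $v_i(z,\cdot)\to\chi_E(z,\cdot)$ in $L^1(\R)$ for almost every $z$. Fatou's lemma concludes the proof.
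\end{proof}

The constant $\lambda_n$ is, to leading order, the one dictated by the ball. Indeed, $\Gamma(x+\beta)/\Gamma(x)=x^\beta e^{O(1/x)}$ uniformly for $x\ge1$ and $0\le\beta\le1/2$, so that \eqref{ball} gives
\begin{equation}\label{lambda}
\lambda_n\le Cn^{\gamma/2},\qquad\frac{t(1-t)P_t(B)}{s(1-s)P_s(B)}\le\Big(1+\frac Cn\Big)\lambda_n .
\end{equation}

\section{Comparison of fractional perimeters}

It remains to remove the weight $|z|^{-\gamma}$ from \eqref{hardyn}. This is possible because a set of revolution of volume $|B|$ is very thin outside the unit cylinder.

\begin{lemma}\label{thin}
Assume that $t\le2s$. Let $E$ be a set of revolution with $|E|=|B|$ and $\Ac(E)<\infty$, and put $E_\varrho:=E\cap\{|z|>\varrho\}$. Then
\[
\Jc(E_\varrho)\le C\,n^{-\gamma/2}\varrho^{-\gamma(n-2)/2}\Ac(E)\qquad\text{for all }\varrho\ge1 .
\]
\end{lemma}

\begin{proof}
Write $g=g_E$ and $\Ac=\Ac(E)$. Since $g(z,a)$ depends only on $|z|$ and $|a|$, subadditivity gives $g(0,2a)\le2g(z,a)$ and $g(2z,0)\le2g(z,a)$. Take $(z,a)=r\omega$ and integrate against $r^{-1-t}dr\,d\mu(\omega)$. Using $|\omega_n|^t\ge\omega_n^2$, $|\omega'|^t\ge|\omega'|^2$ and \eqref{moments}, we get, for every $e\in\Sp^{n-2}$,
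\begin{equation}\label{dir}
t(1-t)\int_0^\infty\frac{g(0,h)}{h^{1+t}}\,dh\le4\Ac,\qquad
t(1-t)\int_0^\infty\frac{g(he,0)}{h^{1+t}}\,dh\le\frac{2t}\gamma\Ac .
\end{equation}
By Lemma \ref{sub},
\begin{equation}\label{point}
g(0,h)\le C\Ac h^t,\qquad g(be,a)\le C\frac t\gamma\,\Ac b^t\quad\text{for }0<a<b .
\end{equation}

Next we estimate $|E_\varrho|$. The planar set $\Sigma=\{(|z|^2,\xi)\mid(z,\xi)\in E_\varrho\}$ satisfies $\frac12|\Sp^{n-2}|\varrho^{n-3}|\Sigma|\le|B|$, so that $|\Sigma|\le Cn^{-3/2}\varrho^{3-n}$. Fix $(z,\xi)\in E_\varrho$, and choose $e\in\Sp^{n-2}$ and $a\in(0,b)$ uniformly and independently. As $n\ge4$, each coordinate of $e$ has density at most $\sqrt n$. Hence the pair $(|z+be|^2,\xi+a)$ has density at most $\sqrt n/(2\varrho b^2)$. With
\[
b=C_0\,n^{-1/2}\varrho^{-(n-2)/2}
\]
and $C_0$ a large absolute constant, the point $(z+be,\xi+a)$ belongs to $E_\varrho$ with probability at most $1/4$. On the other hand, $|z+be|>\varrho$ with probability at least $1/2$. So that point lies outside $E$ with probability at least $1/4$. Integrating over $E_\varrho$ and using \eqref{point},
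\[
|E_\varrho|\le C\Ac h_0^t,\qquad h_0:=(t/\gamma)^{1/t}\,b .
\]

Finally, $g_{E_\varrho}(0,h)\le\min\{g(0,h),|E_\varrho|\}$ and $s(1-s)\le t(1-t)+\gamma$. Therefore
\[
\Jc(E_\varrho)\le h_0^\gamma\,t(1-t)\int_0^{h_0}\frac{g(0,h)}{h^{1+t}}\,dh+\gamma\int_0^{h_0}\frac{g(0,h)}{h^{1+s}}\,dh+|E_\varrho|h_0^{-s}\le C\Ac h_0^\gamma,
\]
by \eqref{dir} and \eqref{point}. Since $(t/\gamma)^{\gamma/t}\le2$, the lemma follows.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $n\ge4$, $0<s<t<1$, and $E\subset\R^n$ has $0<|E|<\infty$ and $P_t(E)<\infty$, then
\begin{equation}\label{result}
\frac{P_s(E)}{P_s(E^*)}\le\Big(1+\frac Cn\Big)^{\lceil\log_2(t/s)\rceil}\,\frac{P_t(E)}{P_t(E^*)} .
\end{equation}
\end{theorem}

\begin{proof}
By inserting intermediate orders, we may assume that $t\le2s$. Let $F$ be the maximizer given by Proposition \ref{max}. By Lemma \ref{thin},
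\begin{align*}
\Jc(F)-\int|z|^{-\gamma}j_F\,dz&\le\int_{|z|>1}(1-|z|^{-\gamma})\,j_F\,dz=\int_1^\infty\gamma\varrho^{-1-\gamma}\Jc(F_\varrho)\,d\varrho\\
&\le Cn^{-\gamma/2}\Ac(F)\int_1^\infty\gamma\varrho^{-1-\gamma n/2}d\varrho=\frac{2C}n\,n^{-\gamma/2}\Ac(F).
\end{align*}
Together with Theorem \ref{hardy} and \eqref{lambda}, this gives $\lambda_n\Theta\le1+C/n$.

Dilate $E$ so that $|E|=|B|$. Then $\lambda_n\Jc(RE)\le(1+C/n)\Ac(RE)$ for every $R\in O(n)$. Average over $R$ by means of \eqref{average}, and use \eqref{lambda} again.
\end{proof}

Since $\delta_t\ge0$, inequality \eqref{result} implies \eqref{conj} up to the factor $\exp\big(C\lceil\log_2(t/s)\rceil/n^2\big)$. This factor can be dispensed with unless the deficit is small. The reason is that the deficit is an analytic function of the order which vanishes at order zero, so that it cannot be nearly constant on an interval without being small.

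\begin{theorem}\label{exact}
Let $0<s<t<1$. There are $n_0$ and $C_1$, depending only on $s$ and $t$, such that the following holds for $n\ge n_0$. If $E\subset\R^n$ has $0<|E|<\infty$ and
\[
(\log n)^{C_1}/n<\delta_t(E)<\infty,
\]
then $\delta_s(E)<\delta_t(E)$. In particular, $E$ satisfies \eqref{conj} with strict inequality.
\end{theorem}

\begin{proof}
Here constants may depend on $s$ and $t$. Let $|E|=|B|$ and $\delta=\delta_t(E)$. We assume that $\delta\ge1/n$ and $\delta_s(E)\ge\delta$, and we bound $\delta$ from above. Put
\[
M(r):=\frac1{|B|^2r^n}\int_{|x|<r}\big(g_E(x)-g_B(x)\big)\,dx .
\]
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that $M\ge0$. For an upper bound, note that
\[
g_E(x)-g_B(x)\le|B\cap(B+x)|\le|B|\big(1-|x|^2/4\big)_+^{n/2}.
\]
It follows that $M(r)\le r^{-n}$ and that $M(r)\le2^{-n}+e^{-nr^2/32}$. With $N(r)=M(r/\sqrt n)$ and $\Lambda=8\sqrt{\log n}$, these bounds give
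\begin{equation}\label{tail}
\int_\Lambda^\infty N(r)\,dr\le C/n .
\end{equation}

For $\zeta$ in the rectangle $\Omega=\{-1\le\operatorname{Re}\zeta\le t,\ |\operatorname{Im}\zeta|\le1\}$, define
\[
\Phi(\zeta):=h_n(\zeta)\int_0^\infty N(r)\,r^{-1-\zeta}dr,\qquad h_n(\zeta):=\Big(1+\frac\zeta n\Big)\frac{n^{\zeta/2}}{p_n(\zeta)},
\]
with $p_n$ as in \eqref{ball}. By Fubini's theorem, $\Phi(\sigma)=\delta_\sigma(E)$ for $0<\sigma\le t$. The function $h_n$ is holomorphic and vanishes at $0$. By Stirling's formula, $|h_n|\le C$ on $\Omega$ and $h_n(t)\ge1/C$. Split the integral at $\Lambda$, compare the first part with $\Phi(t)$, and use \eqref{tail} for the second. We see that $\Phi$ is continuous on $\Omega$ and holomorphic inside it, with
\[
\Phi(0)=0,\qquad|\Phi-\delta|\le C\big(\Lambda^{1+t}\delta+1/n\big)\le C\delta\log n\quad\text{on }\Omega .
\]

For $\sigma\in[s,(s+t)/2]$, apply Theorem \ref{main} to the pairs of orders $(s,\sigma)$ and $(\sigma,t)$. Since $\delta_s(E)\ge\delta$, we get
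\[
|\Phi(\sigma)-\delta|\le C(1+\delta)/n .
\]
Let $\alpha\in(0,1)$ be the harmonic measure at $0$ of this segment, relative to the interior of $\Omega$ with the segment removed. It depends only on $s$ and $t$. The maximum principle for the subharmonic function $\log|\Phi-\delta|$ yields
\[
\delta=|\Phi(0)-\delta|\le C\Big(\frac{1+\delta}n\Big)^\alpha(\delta\log n)^{1-\alpha}.
\]
Thus $\delta/(1+\delta)\le C(\log n)^{(1-\alpha)/\alpha}/n$. For large $n$ this gives $\delta\le(\log n)^{1/\alpha}/n$, and the theorem holds with $C_1=1/\alpha$.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{exact} cannot be improved to $\delta_s\le c\,\delta_t$ with $c<1$ independent of $n$. Take $E=B\setminus rB$, where $r^n=\varepsilon$ is small and fixed. For $\sigma\in\{s,t\}$,
\[
P_\sigma(E)=(1+r^{n-\sigma})P_\sigma(B)-\frac2\sigma\int_{rB}\int_{\Sp^{n-1}}\ell(x,\omega)^{-\sigma}d\omega\,dx,
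\]
where $\ell(x,\omega)$ is the distance from $x$ to $\partial B$ in the direction $\omega$. We have $1/\ell\le(2|x\cdot\omega|+\sqrt{1-r^2})/(1-r^2)$, and $1-r^2\sim2\log(1/\varepsilon)/n$ as $n\to\infty$. With \eqref{ball}, this gives
\[
\limsup_{n\to\infty}\Big|\delta_\sigma(E)-\frac{2\varepsilon}{1-\varepsilon}\Big|\le C(\sigma)\,\varepsilon\big(\log(1/\varepsilon)\big)^{-\sigma/2}.
\]
Hence the ratio of the two deficits is as close to $1$ as we please.
\end{remark}

\end{document}
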